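\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Edgeworth expansions up to the edge]{Edgeworth expansions up to the edge of a lattice branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Branching random walk, profile, Edgeworth expansion, derivative martingale, integral test, branching Brownian motion}
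\subjclass[2020]{Primary 60J80; secondary 60F15, 60F10}

\begin{abstract}
Let $L_n(k)$ count the particles at site $k$ in generation $n$ of a branching random walk on $\Z$. Gr\"ubel and Kabluchko obtained an almost sure Edgeworth expansion of the exponentially tilted profile when the tilt stays away from its critical value $\beta_+$. Under a moment condition at $\beta_+$ we extend this expansion, to every order and with an explicit remainder, all the way to $\beta_+$. It then reaches sites at distance $o(n)$ from the edge $\Gamma n$ of the walk. We also find exactly where its leading term ceases to be valid. For regular sequences $y_n$, the relation
$$
L_n(k)\sim W_\infty(\beta(k/n))\,\E L_n(k)
$$
holds almost surely and uniformly up to $k=\Gamma n-y_n$ if and only if $\sum_n y_n^{-3}<\infty$. Here $W_\infty$ is the limit of the Biggins martingale and $\beta(k/n)$ is the saddle point. The same test holds for branching Brownian motion. This proves a conjecture of Flath and lowers the conjectured range $t^{1/2}(\log t)^{1+\eps}$ to the optimal one, which begins just above $(t\log t)^{1/3}$.
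\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
A \emph{branching random walk} (BRW) on $\Z$ starts with one particle at the origin. In each step every particle dies and leaves a finite cluster of children. Seen from the parents, the clusters are independent copies of one point process. We write $|u|$ for the generation of a particle $u$, $z(u)$ for its position and $u_i$ for its ancestor in generation $i$. The \emph{profile} is
$$
L_n(k)=\#\{u\colon |u|=n,\ z(u)=k\},\qquad k\in\Z .
$$
The rightmost particle of generation $n$ lies at $\Gamma n+o(n)$ for a constant $\Gamma$, and we call $\Gamma n$ the \emph{edge}.

At a linear distance from the edge the profile is well understood. Its first order asymptotics go back to Biggins \cite{B79,B92} and Uchiyama \cite{U}. Gr\"ubel and Kabluchko \cite{GK} proved an almost sure expansion of arbitrary order, and Kabluchko, Marynych and Sulzbach \cite{KMS} carried it over to general profiles. Related expansions appear in \cite{RRS,GL,HRS}. In all these results the tilting parameter is fixed or confined to a compact subcritical interval. The sites $k=\Gamma n-o(n)$ are left open in \cite[Section 2.8]{GK}, because the random function that supplies the coefficients is singular at the critical parameter.

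The corresponding question for branching Brownian motion was studied by Flath \cite{F}. He found the asymptotics in probability of the number of particles within distance $x=o(t)$ of the tip. He showed that they fail almost surely for $x\le t^{1/3}$, and conjectured that they hold almost surely for $x\ge t^{1/2}(\log t)^{1+\eps}$. The conjecture is taken up again, as an open problem, in \cite{BCF}.

We treat both problems by one method. Theorem \ref{thm:main} extends the expansion of \cite{GK} up to the critical parameter. Theorem \ref{thm:test} is an integral test for the range in which its leading term is almost surely correct. Theorem \ref{thm:bbm} gives the same test for branching Brownian motion. The rest of this section collects assumptions and known facts, Section \ref{sec:results} contains the results, and Section \ref{sec:proofs} the proofs.

\subsection{Assumptions on the branching random walk}
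Let
$$
\varphi(\beta)=\log\E\sum_{|u|=1}e^{\beta z(u)},\qquad W_n(\beta)=e^{-n\varphi(\beta)}\sum_{|u|=n}e^{\beta z(u)} .
$$
Let $\mathcal D_\varphi$ be the interior of $\{\varphi<\infty\}$, and let $(\beta_-,\beta_+)$ be the set of $\beta\in\mathcal D_\varphi$ with $\beta\varphi'(\beta)<\varphi(\beta)$. The first five assumptions are those of \cite{GK}.

\smallskip\noindent\textsc{Assumption A:} $\E L_1(k)>0$ for at least two sites $k$.

\smallskip\noindent\textsc{Assumption B:} The number of children is a.s.\ at least $1$, and its mean lies in $(1,\infty)$.

\smallskip\noindent\textsc{Assumption C:} $0\in\mathcal D_\varphi$.

\smallskip\noindent\textsc{Assumption D:} For some $p>1$, $\E W_1(\beta)^p$ is locally bounded on $(\beta_-,\beta_+)$.

\smallskip\noindent\textsc{Assumption E:} No progression $a+h\Z$ with $h\ge2$ carries the measure $\E L_1$.

\smallskip
Under these assumptions $W_n$ converges a.s., locally uniformly near $(\beta_-,\beta_+)$, to a random analytic function $W_\infty$. For each fixed $\beta\in(\beta_-,\beta_+)$ we have $W_\infty(\beta)>0$ a.s.; see \cite{B92} and \cite[Section 1.3]{GK}. To work at the edge we continue Assumption D slightly past $\beta_+$.

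\smallskip\noindent\textsc{Assumption F:} $\beta_+<\infty$, and $\E\big(\sum_{|u|=1}e^{\beta'z(u)}\big)^p<\infty$ for some $\beta'>\beta_+$ and $p>1$.

\smallskip
This holds, for example, if the cluster has bounded size and bounded displacements and the largest possible displacement $a$ satisfies $\E L_1(a)<1$. Under Assumption F we have $\beta_+\in\mathcal D_\varphi$ and
$$
\Gamma=\varphi'(\beta_+)=\varphi(\beta_+)/\beta_+ .
$$
We put $\sigma^2(\beta)=\varphi''(\beta)$ and $\sigma_+=\sigma(\beta_+)$.

\subsection{Asymptotic expansion in the bulk}
Define polynomials $P_j$ and $Q_{m,j}$ by the formal identity
$$
\exp\Big\{\sum_{j\ge1}\frac{\varphi^{(j+2)}(\beta)}{(j+2)!}\,\zeta^{j+2}\eps^j\Big\}=\sum_{j\ge0}P_j(\zeta;\beta)\,\eps^j
$$
and by
$$
Q_{m,j}(x;\beta)\,e^{-x^2/2}=\frac1{\sqrt{2\pi}}\int_\R\Big(\frac{is}{\sigma(\beta)}\Big)^mP_{j-m}\Big(\frac{is}{\sigma(\beta)};\beta\Big)e^{-isx-s^2/2}\,ds .
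$$
Then $Q_{0,0}=1$, and $Q_{m,j}$ is odd in $x$ when $j$ is odd. For $k\in\R$ and $f$ analytic near $\beta$, set $x=(k-\varphi'(\beta)n)/(\sigma(\beta)\sqrt n)$ and
$$
\cE_{r,n}[f](k;\beta)=\frac{e^{-x^2/2}}{\sigma(\beta)\sqrt{2\pi n}}\sum_{j=0}^r\frac1{n^{j/2}}\sum_{m=0}^j\frac{f^{(m)}(\beta)}{m!}\,Q_{m,j}(x;\beta).
$$
For $f=W_\infty$ the inner sum is the polynomial $F_j(x;\beta)$ of \cite{GK}. Theorem 2.1 of that paper says that under Assumptions A--E, for $r\ge0$ and every compact interval $K\subset(\beta_-,\beta_+)$,
\begin{equation}\label{eq:GK}
n^{\frac{r+1}2}\sup_{\beta\in K}\sup_{k\in\Z}\big|e^{\beta k-n\varphi(\beta)}L_n(k)-\cE_{r,n}[W_\infty](k;\beta)\big|\to0\quad\text{a.s.}
\end{equation}
Let $\beta(k/n)$ solve $\varphi'(\beta)=k/n$, and put $I(k/n)=\beta k/n-\varphi(\beta)$ for this $\beta$. Uniformly for $\beta=\beta(k/n)$ in compact subsets of $\mathcal D_\varphi$,
\begin{equation}\label{eq:mean}
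\sigma(\beta)\sqrt{2\pi n}\;e^{nI(k/n)}\,\E L_n(k)\to1;
\end{equation}
see \cite[Section 2.4]{GK}.

\subsection{Known results at the critical parameter}\label{sec:known}
Let $Y(u)=\Gamma|u|-z(u)$ be the distance of $u$ from the edge. The process $\beta_+Y$ is a BRW in the so-called boundary case. Our assumptions imply the moment conditions of the following results, none of which involves a lattice or non-lattice hypothesis.

\smallskip\noindent(K1) The derivative martingale $\sum_{|u|=n}Y(u)e^{-\beta_+Y(u)}$ converges a.s.\ to a limit $D\in(0,\infty)$; see \cite{BK,A}.

\smallskip\noindent(K2) Let $\ell$ be nondecreasing with $\ell(t)\to\infty$. If $\int^\infty dt/(t\ell(t))<\infty$, then $W_n(\beta_+)=o(\ell(n)/\sqrt n)$ a.s. If the integral diverges, then a.s.\ $\max_{|u|=n}e^{-\beta_+Y(u)}>\ell(n)/\sqrt n$ for infinitely many $n$. These are parts of Theorems 1.2 and 1.1 of Hu \cite{H}.

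\smallskip\noindent(K3) There is a centered random walk $(S_n)$ with variance $\sigma_+^2$ per step such that, for measurable $f\ge0$,
$$
\E\sum_{|u|=n}e^{-\beta_+Y(u)}f(Y(u_1),\dots,Y(u_n))=\E f(S_1,\dots,S_n).
$$
For $a,b,s\ge0$ and $n\ge1$ it satisfies
$$
\P\Big[\min_{i\le n}S_i\ge-a,\ \min_{n/2\le i\le n}S_i\ge b,\ S_n-b\in[s,s+1]\Big]\le\frac{C(1+a)(1+s)}{n^{3/2}};
$$
see \cite{AS} and \cite[Section 2]{H}.

\section{Results}\label{sec:results}

\subsection{Asymptotic expansion of the profile}
A \emph{gauge} is a nondecreasing function $\ell\colon(0,\infty)\to[1,\infty)$ with $\int_1^\infty dt/(t\ell(t))<\infty$. The typical example is $\ell(t)=(\log(e+t))^{1+\eps}$. Throughout, $\beta_0\in(\beta_-,\beta_+)$ is fixed and
$$
\delta=\beta_+-\beta,\qquad y=\Gamma n-k .
$$

\begin{theorem}\label{thm:main}
Let Assumptions A--F hold. Fix an integer $r\ge1$ and a gauge $\ell$. There are constants $c,C_0>0$ and an a.s.\ finite random variable $M$ such that, for all $n\ge2$, $k\in\Z$ and $\beta\in[\beta_0,\beta_+)$,
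\begin{multline}\label{eq:main}
\big|e^{\beta k-n\varphi(\beta)}L_n(k)-\cE_{r,n}[W_\infty](k;\beta)\big|\\
\le M\left(\frac{\ell(\delta^{-2})}{\delta^{r-1}\,n^{(r+2)/2}}+\frac{\ell(n)\,e^{-cn\delta^2}}{\sqrt n\,\big(1+(y-C_0\log n)_+\big)^2}\right).
\end{multline}
\end{theorem}

\begin{remark}
On a compact interval \eqref{eq:main} reduces to \eqref{eq:GK}. It also shows that for $r\ge1$, \eqref{eq:GK} holds with $K$ replaced by $[\beta_0,\beta_+-n^{-\gamma}]$ whenever $0<\gamma<\frac12$ and $\gamma(r-1)<\frac12$. The left edge is handled by reflecting the BRW. If Assumption F holds at both ends, the whole interval $(\beta_-,\beta_+)$ is therefore covered.
\end{remark}

The size of the leading coefficient near $\beta_+$ is given by the next result.

\begin{proposition}\label{prop:W}
Under Assumptions A--F, for every gauge $\ell$, almost surely
$$
W_\infty(\beta_+-\delta)=2D\delta+O\big(\delta^2\ell(\delta^{-2})\big),\qquad\delta\downarrow0 .
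$$
\end{proposition}

Madaule \cite{M} proved that $W_\infty(\beta_+-\delta)/\delta\to2D$ in probability. For branching Brownian motion, Chen and Pain \cite{CP} proved almost sure convergence and identified the fluctuations. The second term of $W_\infty(\beta_+-\delta)$ in their result has order $\delta^2\log(1/\delta)$.

\subsection{Uniform expansions}
Choosing the saddle point as the tilt gives a relative error bound.

\begin{corollary}\label{cor:saddle}
Let Assumptions A--F hold, and fix $r\ge0$ and a gauge $\ell$. Almost surely, uniformly in $\varphi'(\beta_0)n\le k\le\Gamma n-n^{1/3}$ and with $\beta=\beta(k/n)$,
\begin{multline*}
\frac{\sigma(\beta)\sqrt{2\pi n}\,e^{nI(k/n)}L_n(k)}{W_\infty(\beta)}=1+\sum_{j=1}^r\frac{F_{2j}(0;\beta)}{W_\infty(\beta)\,n^j}\\
+O\left(\frac{\ell(n^2/y^2)}{y}\Big(\frac n{y^2}\Big)^r+\frac{n\ell(n)}{y^3}\,e^{-cy^2/n}\right).
\end{multline*}
\end{corollary}

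For $y\ge n^{1/2+\eps}$ this is a complete asymptotic expansion, in which each further term gains a factor $n/y^2$. For $y\le\sqrt n$ and $r=0$ the second error term takes over. We show next that it marks the true limit of validity.

\subsection{An integral test for the occupation numbers}

\begin{theorem}\label{thm:test}
Let Assumptions A--F hold. Let $y_n>0$ be such that $y_n^3/n$ is nondecreasing and $y_n=o(n)$.

\smallskip
\emph{(a)} If $\sum_ny_n^{-3}<\infty$, then
$$
\sup_{\varphi'(\beta_0)n\le k\le\Gamma n-y_n}\left|\frac{L_n(k)}{W_\infty(\beta(k/n))\,\E L_n(k)}-1\right|\to0\quad\text{a.s.}
$$
Moreover, for any $\eps_n\to0$, almost surely and uniformly in $y_n\le y\le\eps_nn$,
\begin{equation}\label{eq:edge}
L_n(k)\sim\frac{2Dy}{\sqrt{2\pi}\,\sigma_+^3\,n^{3/2}}\,e^{-nI(k/n)} .
\end{equation}

\emph{(b)} If $\sum_ny_n^{-3}=\infty$, then for $k_n=\lfloor\Gamma n-y_n\rfloor$,
$$
\limsup_{n\to\infty}\frac{L_n(k_n)}{W_\infty(\beta(k_n/n))\,\E L_n(k_n)}=\infty\quad\text{a.s.}
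$$
\end{theorem}

Thus the strong law holds at distance $n^{1/3}(\log n)^{1/3+\eps}$ from the edge and fails at distance $(n\log n)^{1/3}$.

\begin{remark}
The integrability of $\ell$ cannot be dropped from Theorem \ref{thm:main}. Suppose that $\ell$ is nondecreasing, $1\le\ell(t)\le t^{1/4}$ for $t\ge1$, and the integral diverges. Then \eqref{eq:main} with $r=1$ would keep the ratio in (b) bounded along $y_n=(n\ell(n))^{1/3}$, which is impossible.
\end{remark}

\subsection{Branching Brownian motion}
Let particles move as standard Brownian motions and split in two at rate $1$. Here $\beta_+=\Gamma=\sqrt2$, and $D$ is again the limit in (K1). Let $\cN_t(y)$ be the number of particles in $[\sqrt2t-y,\infty)$ at time $t$, and put
$$
\Phi_t(y)=\frac{y}{\sqrt\pi\,t^{3/2}}\exp\Big\{\sqrt2y-\frac{y^2}{2t}\Big\}.
$$

\begin{theorem}\label{thm:bbm}
Let $y_t>0$, $t\ge1$, be such that $y_t^3/t$ is nondecreasing and $y_t=o(t)$.

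\smallskip
\emph{(a)} If $\int_1^\infty y_t^{-3}\,dt<\infty$, then for any $\eps_t\to0$,
$$
\sup_{y_t\le y\le\eps_tt}\left|\frac{\cN_t(y)}{\Phi_t(y)}-D\right|\to0\quad\text{a.s.\ as }t\to\infty .
$$

\emph{(b)} If the integral diverges, then $\limsup_{t\to\infty}\cN_t(y_t)/\Phi_t(y_t)=\infty$ a.s.
\end{theorem}

Flath measures the distance $x$ from $m_t=\sqrt2t-\frac3{2\sqrt2}\log t$. For $y=x+\frac3{2\sqrt2}\log t$ and $t^{1/3}\le x=o(t)$ we have $\Phi_t(y)\sim\pi^{-1/2}x\exp\{xm_t/t-x^2/(2t)\}$, which is his normalization. Part (a) with $y_t=\sqrt t$ therefore proves \cite[Conjecture 1.6]{F}.

\subsection{Related results, extensions and open questions}
Several ingredients of the proofs are borrowed. Fourier inversion followed by a Taylor expansion of $W_\infty$ is the scheme of \cite{GK}. Turning moment bounds into uniform bounds by Cauchy's formula is due to Biggins \cite{B92}, and it is used near the critical point in \cite{CP}. Barriers at height $\frac12\log n$, and the derivative martingale recentered at that height, come from \cite{AS,H,MP}. The reflection used below is a version of the method of images, familiar from branching Brownian motion with absorption \cite{HHK}. The mechanism behind the two parts (b), an unusually advanced particle about $y^2$ time units earlier, was identified by Flath \cite{F} for $y\le t^{1/3}$.

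Some questions remain. We do not treat $\beta_+=\infty$ or $\beta_+=\sup\mathcal D_\varphi$, and we have not tried to replace the $p$-th moments by logarithmic ones. We do not claim that the first error term in \eqref{eq:main} is optimal. Below the threshold of Theorem \ref{thm:test} one expects a lattice version of the convergence in probability in \cite{F}, which is not proved here.

\section{Proofs}\label{sec:proofs}

\subsection{Notation and method of proof}\label{sec:notation}
We write $\theta=\beta_+$ and $(\cF_n)$ for the natural filtration. The letters $c,C$ denote positive constants and $M$ an a.s.\ finite random variable. They may change from line to line, but never depend on $n$, $k$, $\beta$ or $w$. Sections \ref{sec:notation}--\ref{sec:contour} make no use of the lattice structure, so they apply to real-valued BRWs as well.

Put
$$
\lambda(w)=\varphi(\theta-w)-\Gamma(\theta-w),\qquad G_n(w)=\sum_{|u|=n}e^{(w-\theta)Y(u)}=e^{n\lambda(w)}W_n(\theta-w).
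$$
Then $\lambda(0)=\lambda'(0)=0$ and $\lambda''(0)=\sigma_+^2$. Hence $\lambda=\chi^2$ near $0$ for a conformal map $\chi$. The \emph{reflected point} $w^*=\chi^{-1}(-\chi(w))$ satisfies
$$
\lambda(w^*)=\lambda(w),\qquad w^*=-w+O(w^2).
$$

The profile is a contour integral of $G_n(w)$. We shall subtract from $G_n(w)$ a multiple of $G_n(w^*)$. This hardly changes the integral. It does, however, make the weight of a particle vanish near the level $\frac1{2\theta}\log n$, where the fluctuations are produced. A single maximal inequality then controls the difference, and the rest is deterministic.

Choose $p\in(1,2]$ for which Assumptions D and F both hold. Fix $\eta\in(0,\frac14]$ so small that
\begin{equation}\label{eq:eta}
10p\eta\le(p-1)\theta,\qquad\E\Big(\sum_{|u|=1}e^{-\theta Y(u)+9\eta|Y(u)|}\Big)^p<\infty .
\end{equation}
We also require that $\lambda$ be analytic with $|\lambda''-\sigma_+^2|\le\sigma_+^2/4$ for $|w|\le9\eta$, and that $w^*$ be analytic with $|w^*+w|\le|w|/2$ for $|w|\le4\eta$. In the latter disc we then have, for real $\delta$ and $t$,
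\begin{equation}\label{eq:lambda}
\begin{aligned}
\Re\lambda(w)&\ge c|w|^2&&\text{if }|\arg w|\le\pi/6,\\
\Re\lambda(w)&\le-c|w|^2&&\text{if }\pi/3\le|\arg w|\le\pi/2,\\
\Re\lambda(\delta+it)&\le\lambda(\delta)-ct^2 .
\end{aligned}
\end{equation}
We work in the sectors
$$
\Sigma=\{0<|w|\le2\eta,\ |\arg w|\le\pi/3\},\qquad\Sigma'=\{w\in\Sigma\colon|\arg w|\le\pi/6\}.
$$
On $\Sigma$ we have $\Re w^*\le0$ and $\Re w\le\theta/10$.

All upper bounds to be proved become stronger when the gauge decreases. Put
$$
\ell_i=\min_{0\le j\le i}2^{(i-j)/4}\,\ell(2^j)/\ell(1).
$$
Then $\ell_0=1$ and $\ell_i\le\ell_{i+1}\le2^{1/4}\ell_i$. Also $\sum_i1/\ell_i<\infty$, as one sees by bounding a maximum by a sum. We may therefore assume that $\ell=\ell_i$ on $[2^i,2^{i+1})$ and $\ell=1$ on $(0,1)$. For $t\ge1$ this gives $c(1+\log t)\le\ell(t)\le t^{1/4}$, where the lower bound follows from $i/\ell_i\le\sum_j1/\ell_j$.

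The letter $N$ always denotes a power of $2$. Put $\rho_0=1$, and $\rho_n=\ell(N)/\sqrt N$ for $N\le n<2N$. Further, let
$$
b_n=-\theta^{-1}\log\rho_n,\qquad\tau_n=\tau_n(w)=\rho_ne^{b_n\Re w}=\rho_n^{1-\Re w/\theta},\qquad\omega(s)=s\,\ell(s^{-2}).
$$
Since $2^{-1/2}\le\rho_{2N}/\rho_N\le2^{-1/4}$, we have $0\le b_n\le\frac1{2\theta}\log n$ and $0\le b_{2N}-b_N\le C$. For $w\in\Sigma$ the sequence $\tau_n$ is nonincreasing and decays geometrically along powers of $2$. For $n\ge1$, $w\in\Sigma$ and $0<s\le1$ the definitions give
\begin{gather}
\sum_{j<n}\tau_j\le Cn\tau_n,\qquad\tau_m(w)\le C\omega(|w|)\ \text{ if }\ \tfrac12\le m|w|^2\le1,\label{eq:tau}\\
\omega(s)\le C\rho_n\big(1+s\sqrt n\big),\qquad\rho_n\le C\omega(s)\Big(1+\frac1{s\sqrt n}\Big).\label{eq:omega}
\end{gather}
For \eqref{eq:tau}, use $\tau_j/\tau_n\le\rho_j/\rho_n\le C\sqrt{n/(j+1)}$ and $e^{b_m\Re w}\le|w|^{-|w|/\theta}\le C$. For \eqref{eq:omega}, distinguish $s\sqrt n\ge1$ from $s\sqrt n<1$.

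Finally, $e^{-\theta Y(u)}\le G_{|u|}(0)$, so (K2) gives
\begin{equation}\label{eq:barrier}
G_n(0)\le M\rho_n,\qquad\min_{|u|=n}Y(u)-b_n\to+\infty\quad\text{a.s.}
\end{equation}
In particular $\inf_uY(u)>-\infty$ a.s.

\subsection{The reflected generating function}
For $|w|\le4\eta$ and $s\in\R$ let
$$
h_w(s)=\frac{e^{ws}-e^{w^*s}}{w-w^*}=s\int_0^1e^{(tw+(1-t)w^*)s}\,dt .
$$
This is analytic in $w$, with $h_0(s)=s$ and $|h_w(s)|\le Ce^{9\eta|s|}$. Define
$$
H_n(w)=e^{wb_n}\sum_{|u|=n}e^{-\theta Y(u)}h_w(Y(u)-b_n),\qquad B_n(w)=\sum_{|u|=n}e^{-\theta Y(u)+w^*(Y(u)-b_n)} .
$$
Then $H_0=0$ and
\begin{equation}\label{eq:split}
G_n(w)=(w-w^*)H_n(w)+e^{wb_n}B_n(w).
\end{equation}
For a particle $u$ of generation $j$ put
$$
\xi_u(w)=\sum_{v\text{ child of }u}e^{-\theta Y(v)}h_w(Y(v)-b_j)-e^{\lambda(w)}e^{-\theta Y(u)}h_w(Y(u)-b_j).
$$
Given $\cF_j$ these variables are independent. They are centered because $\lambda(w^*)=\lambda(w)$.

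\begin{lemma}\label{lem:block}
For all $N\le n\le2N$ and $|w|\le3\eta$,
$$
\Big|\sum_{j=N}^{n-1}\sum_{|u|=j}\xi_u(w)\Big|\le M\rho_N .
$$
\end{lemma}

\begin{proof}
Fix $a\in\N$. Call a particle $u$ of generation $j\in[N,2N)$ \emph{good} if $Y(u_i)\ge-a$ for all $i\le j$ and $Y(u_i)\ge b_N$ for $j/2\le i\le j$. Let $X_{N,n}(w)$ be the sum in the statement, restricted to good particles.

For good $u$ put $s=Y(u)-b_N\ge0$, so that $e^{-\theta Y(u)}=\rho_Ne^{-\theta s}$. By \eqref{eq:eta}, for $|w|\le4\eta$,
$$
\E\big[|\xi_u(w)|^p\mid\cF_j\big]\le C\rho_N^p\,e^{-p\theta s+9p\eta s}\le C\rho_N^{p-1}e^{-\theta Y(u)}e^{-\eta s}.
$$
By (K3), the expected sum of the right-hand side over the good particles of generation $j$ is at most $C_a\rho_N^{p-1}N^{-3/2}$.

The von Bahr--Esseen inequality \cite{vBE} says that $\E|\sum_i\zeta_i|^p\le C\sum_i\E|\zeta_i|^p$ for martingale differences $\zeta_i$. Apply it within each generation and then across generations. Together with Doob's inequality this yields
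$$
\E\max_{N\le n\le2N}|X_{N,n}(w)|^p\le C_a\rho_N^{p-1}N^{-1/2}=C_a\frac{\rho_N^p}{\ell(N)} .
$$
Cauchy's formula and Jensen's inequality give
$$
\sup_{|w|\le3\eta}|X_{N,n}(w)|^p\le C\int_0^{2\pi}|X_{N,n}(4\eta e^{it})|^p\,dt .
$$
Since $\sum_N1/\ell(N)<\infty$, the series $\sum_N\rho_N^{-p}\max_n\sup_{|w|\le3\eta}|X_{N,n}(w)|^p$ has finite mean. Its terms are thus a.s.\ bounded, simultaneously for all $a\in\N$.

By \eqref{eq:barrier}, almost surely there is an $a$ for which all particles of all sufficiently late generations are good. The finitely many remaining $N$ are absorbed in $M$.
\end{proof}

We now compare $H_n$ with $De^{n\lambda}$. Put $R_n(w)=H_n(w)-De^{n\lambda(w)}$.

\begin{proposition}\label{prop:R}
Almost surely the following hold for all $n\ge1$.

\smallskip
\emph{(i)} On $\Sigma$ we have $|B_n(w)|\le M\rho_n$ and
$$
|R_n(w)|\le M\big(\omega(|w|)+(1+n|w|^2)\tau_n\big)\max\{1,e^{n\Re\lambda(w)}\}.
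$$

\emph{(ii)} If $w\in\Sigma$ and $\arg w=\pm\pi/3$, then $|R_n(w)|\le M\tau_n$.

\smallskip
\emph{(iii)} $W_n(\theta-w)$ converges locally uniformly on $\Sigma'$. Write the limit as
$$
W_\infty(\theta-w)=(w-w^*)\big(D+R_\infty(w)\big).
$$
Then $|R_\infty(w)|\le M\omega(|w|)$ and $|R_n(w)-e^{n\lambda(w)}R_\infty(w)|\le M\tau_n$ on $\Sigma'$.
\end{proposition}

\begin{proof}
Let $w\in\Sigma\cup\{0\}$.

\smallskip\noindent\textsc{Step 1.}
For large $n$ all particles of generation $n$ satisfy $Y(u)\ge b_n\ge0$. Since $\Re w^*\le0$, \eqref{eq:barrier} and (K1) give
\begin{equation}\label{eq:B}
|B_n(w)|\le M\rho_n,\qquad|B_n(w)-B_n(0)|\le|w^*|\sum_{|u|=n}Y(u)e^{-\theta Y(u)}\le M|w| .
\end{equation}
The bounds $M\rho_n$ and $M|w|$ extend to the finitely many remaining $n$, because $B_n$ is analytic.

\smallskip\noindent\textsc{Step 2.}
Let $J_j=H_{j+1}-e^\lambda H_j$. Changing the level from $b_j$ to $b_{j+1}$ in generation $j+1$, we find
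$$
J_j(w)=e^{wb_j}\Big(\sum_{|u|=j}\xi_u(w)-h_w(b_{j+1}-b_j)B_{j+1}(w)\Big).
$$
The second term vanishes unless $j+1$ is a power of $2$. For $N\le n\le2N$ write $\sum_{j=N}^{n-1}J_j(w)=e^{wb_N}U_{N,n}(w)$. Lemma \ref{lem:block}, Cauchy's estimate for derivatives and \eqref{eq:B} show that
$$
|U_{N,n}(w)|\le M\rho_N,\qquad|U_{N,n}(w)-U_{N,n}(0)|\le M|w| .
$$
Summing the first bound over dyadic blocks, we see that $T_n=\sum_{j\ge n}J_j$ converges and that
\begin{equation}\label{eq:T}
|T_n(w)|\le M\tau_n,\qquad n\ge0 .
\end{equation}
Since $|e^{wb_N}-1|\le|w|b_Ne^{b_N\Re w}$, the two bounds together give
$$
\Big|\sum_{j=N}^{2N-1}\big(J_j(w)-J_j(0)\big)\Big|\le M|w|\,(b_N\tau_N+1)\le M|w| .
$$
Also $|J_0(w)-J_0(0)|\le M|w|$. By (K1) and \eqref{eq:barrier} we have $H_n(0)\to D$, so $T_0(0)=D$. For $w\ne0$ let $m$ be a power of $2$ with $\frac12\le m|w|^2\le1$. Using \eqref{eq:tau} and $\ell(t)\ge c(1+\log t)$, we get
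\begin{equation}\label{eq:T0}
|T_0(w)-D|\le|T_m(w)|+|T_m(0)|+M|w|(1+\log m)\le M\omega(|w|).
\end{equation}

\smallskip\noindent\textsc{Step 3.}
We have $H_0=0$ and $H_{n+1}=e^\lambda H_n+T_n-T_{n+1}$. By induction,
\begin{equation}\label{eq:abel}
R_n=e^{n\lambda}(T_0-D)-T_n+(1-e^\lambda)\sum_{j=0}^{n-1}e^{(n-1-j)\lambda}\,T_j .
\end{equation}
As $|1-e^\lambda|\le C|w|^2$, part (i) follows from \eqref{eq:tau} and \eqref{eq:B}--\eqref{eq:T0}.

For (ii) we use $\Re\lambda\le-c|w|^2$. The first term in \eqref{eq:abel} is at most $M\omega(|w|)e^{-cn|w|^2}\le M\rho_n$, by \eqref{eq:omega}. In the sum, the indices $j\ge n/2$ have $\tau_j\le C\tau_n$, and they contribute at most $M\tau_n$ by a geometric series. The indices $j<n/2$ contribute at most $Mn|w|^2e^{-cn|w|^2}\tau_n\le M\tau_n$, by \eqref{eq:tau}.

For (iii) we use $\Re\lambda\ge c|w|^2$. By \eqref{eq:abel}, $e^{-n\lambda}R_n$ converges locally uniformly on $\Sigma'$ to
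$$
R_\infty=T_0-D+(1-e^\lambda)\sum_{j\ge0}e^{-(j+1)\lambda}\,T_j .
$$
Since $|e^{wb_n}B_n|\le M$, \eqref{eq:split} shows that $W_n(\theta-w)\to(w-w^*)(D+R_\infty)$. Splitting the series at the index $m$ of Step 2 bounds its contribution by $M|w|^2(m\tau_m+|w|^{-2}\tau_m)\le M\omega(|w|)$. Finally,
$$
R_n-e^{n\lambda}R_\infty=-T_n-(1-e^\lambda)\sum_{j\ge n}e^{(n-1-j)\lambda}\,T_j ,
$$
which is at most $M\tau_n$ in modulus because $\tau_j$ is nonincreasing.
\end{proof}

Since $w-w^*=2w+O(w^2)$, part (iii) proves Proposition \ref{prop:W}. Away from the origin a crude bound will be enough.

\begin{lemma}\label{lem:far}
Let $\nu$ be a finite measure on $\{t\in\R\colon|\E G_1(\eta+it)|\le1\}$. Then $\int|G_n(\eta+it)|\,\nu(dt)\le Mn^3$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $w=\eta+it$ and $\mu=\E G_1(w)$, with $|\mu|\le1$. Then
$$
|G_n(w)|\le1+\sum_{j<n}|G_{j+1}(w)-\mu G_j(w)| .
$$
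The $j$-th difference equals $\sum_{|u|=j}e^{(w-\theta)Y(u)}\zeta_u$. Given $\cF_j$, the $\zeta_u$ are independent and centered, and their $p$-th moments are bounded uniformly in $t$. Restrict the sum to particles with $Y(u)\ge-a$. As $p(\theta-\eta)\ge\theta$, the von Bahr--Esseen inequality bounds its $p$-th moment by $C_a\E G_j(0)=C_a$. Hence the integral, multiplied by the indicator of $\{\inf_uY(u)\ge-a\}$, has mean at most $C_an$. Apply Markov's inequality and the Borel--Cantelli lemma, and let $a\to\infty$.
\end{proof}

\subsection{Expansion of the contour integral}\label{sec:contour}
We need the classical Edgeworth computation in a form that tracks the radius of analyticity of the amplitude.

\begin{lemma}\label{lem:edgeworth}
There is an $h_0\in(0,\eta]$ with the following property. Let $\beta\in[\theta-\eta,\theta]$, $0<h\le h_0$, $n\ge1$ and $k\in\R$. If $f$ is analytic with $|f|\le A$ on the open disc of radius $2h$ around $\beta$, then
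$$
\left|\frac1{2\pi}\int_{-h}^hf(\beta+it)\,e^{n(\varphi(\beta+it)-\varphi(\beta))-itk}\,dt-\cE_{r,n}[f](k;\beta)\right|\le\frac{CAh}{(nh^2)^{(r+2)/2}} .
$$
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(\beta)$ and $\varphi(\beta+it)-\varphi(\beta)=it\varphi'(\beta)-\frac12\sigma^2t^2+t^3\psi(t)$. The function $\psi$ is analytic and bounded near $0$, uniformly in $\beta$. After the substitution $t=s/(\sigma\sqrt n)$ the integrand is $e^{-isx-s^2/2}\Psi_s(n^{-1/2})$, where
$$
\Psi_s(\eps)=f(\beta+is\eps/\sigma)\exp\{\eps(s/\sigma)^3\psi(s\eps/\sigma)\}.
$$
If $h_0$ is small, then $|\Psi_s(\eps)|\le Ae^{s^2/4}$ for complex $|\eps|<2h\sigma/|s|$. The $j$-th Taylor term of $\Psi_s$ at $\eps=n^{-1/2}$ is therefore at most $Ae^{s^2/4}q^j$, with $q=|s|/(2h\sigma\sqrt n)$.

The range of integration is $\{q\le\frac12\}$, and there the Taylor remainder of order $r$ is at most $2Ae^{s^2/4}q^{r+1}$. On $\{q>\frac12\}$ the Taylor polynomial is at most $CAe^{s^2/4}q^{r+1}$. By the definition of $Q_{m,j}$, inserting this polynomial and integrating over all of $\R$ gives exactly $\cE_{r,n}[f]$. The error is thus at most $CAn^{-1/2}\int e^{-s^2/4}q^{r+1}\,ds$, as claimed.
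\end{proof}

Put $\delta_0=\min\{\eta/2,h_0\}$, $C_0=16/\eta$ and $w_0=2\eta e^{i\pi/3}=\eta+i\sqrt3\eta$. For $0<\delta\le\delta_0$, $n\ge2$ and $y\in\R$ let $\beta=\theta-\delta$, $k=\Gamma n-y$ and
$$
\Lambda=n\delta^2,\qquad\Theta(w)=e^{-(w-\delta)y-n\lambda(\delta)} .
$$
At $w=\delta-it$, the product $e^{n\lambda(w)}\Theta(w)$ is the exponential factor in Lemma \ref{lem:edgeworth}. For $r\ge1$ and $y\ge C_0\log n$ the error terms will be
$$
\Delta_1=\frac{\ell(\delta^{-2})}{\delta^{r-1}n^{(r+2)/2}}=\frac{\delta^2\omega(\delta)}{\Lambda^{(r+2)/2}},\qquad\Delta_2=\frac{\rho_ne^{-c\Lambda}}{y^2},
$$
with $c$ small enough.

Three estimates will be used repeatedly. First, $\delta\log n\le\eps\Lambda+C_\eps$ for every $\eps>0$. A factor $n^{C\delta}$, such as $e^{\delta b_n}$, can therefore be absorbed in $e^{-c\Lambda}$ by decreasing $c$. Second, by \eqref{eq:omega}, for every $c>0$,
\begin{equation}\label{eq:absorb}
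\delta^2\big(\omega(\delta)+\rho_n\big)(1+\Lambda)e^{-c\Lambda}\le C\Delta_1 .
\end{equation}
Third, if $y\ge C_0\log n$ and $\Re w=\eta$, then
\begin{equation}\label{eq:line}
n^3|\Theta(w)|\le n^3e^{-\eta y/2-n\lambda(\delta)}\le C\Delta_2 .
\end{equation}

\begin{proposition}\label{prop:contour}
Fix $r\ge1$. For all $0<\delta\le\delta_0$, $n\ge2$, $y\ge C_0\log n$ and all analytic $g$ with $|g|\le1$ on $\{|w|<4\eta\}$,
$$
\left|\frac1{2\pi i}\int_{\bar w_0}^{w_0}g(w)G_n(w)\Theta(w)\,dw-\cE_{r,n}[f](k;\beta)\right|\le M(\Delta_1+\Delta_2),
$$
where $f(\theta-w)=g(w)W_\infty(\theta-w)$. The variable $M$ does not depend on $g$.
\end{proposition}

\begin{proof}
By \eqref{eq:split},
$$
G_n=e^{wb_n}B_n+(w-w^*)De^{n\lambda}+(w-w^*)R_n .
$$
Each term is analytic in the disc, so each may be integrated along its own path. Write $f=f_1+f_2$, where
$$
f_1(\theta-w)=g(w)(w-w^*)D,\qquad f_2(\theta-w)=g(w)(w-w^*)R_\infty(w).
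$$

\smallskip\noindent\textsc{Step 1.}
Integrate the first term along the segment $[\bar w_0,w_0]\subset\Sigma$. There $|e^{wb_n}B_n|\le M\tau_n\le M$. By \eqref{eq:line} the contribution is at most $M\Delta_2$.

\smallskip\noindent\textsc{Step 2.}
Integrate the second term along the polygon with vertices $\bar w_0$, $\delta-i\sqrt3\eta$, $\delta+i\sqrt3\eta$, $w_0$. Outside the part $|\Im w|\le h_0$ we have $|e^{n\lambda}\Theta|\le e^{-cn}$, by \eqref{eq:lambda} and $y\ge0$. Lemma \ref{lem:edgeworth} with $h=h_0$ shows that the contribution is $\cE_{r,n}[f_1]$, up to an error $Mn^{-(r+2)/2}\le M\Delta_1$.

\smallskip\noindent\textsc{Step 3.}
Integrate the third term along the polygon with vertices $\bar w_0$, $\delta-i\sqrt3\delta$, $\delta+i\sqrt3\delta$, $w_0$. Its outer sides lie on the rays $\arg w=\pm\pi/3$. Parametrize them by $s=\Re w$ and note that $y-b_n\ge y/2$. By Proposition \ref{prop:R}(ii) they contribute at most
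$$
M\rho_ne^{\delta b_n-n\lambda(\delta)}\int_\delta^\eta s\,e^{-(s-\delta)(y-b_n)}\,ds\le M\rho_ne^{-c\Lambda}\Big(\frac\delta y+\frac1{y^2}\Big).
$$
Since $\delta/y\le\delta^2+y^{-2}$, this is at most $M(\Delta_1+\Delta_2)$ by \eqref{eq:absorb}.

\smallskip\noindent\textsc{Step 4.}
On the vertical side, $|\Theta|=e^{-n\lambda(\delta)}$ and $\delta\le|w|\le2\delta$. Where $|\Im w|\ge\delta/4$, \eqref{eq:lambda} gives $\max\{1,e^{n\Re\lambda}\}|\Theta|\le e^{-c\Lambda}$. By Proposition \ref{prop:R}(i) and \eqref{eq:absorb} this part contributes at most $M\Delta_1$.

Where $|\Im w|\le\delta/4$, Proposition \ref{prop:R}(iii) lets us replace $R_n$ by $e^{n\lambda}R_\infty$. The cost is $M\delta^2\rho_ne^{\delta b_n-n\lambda(\delta)}\le M\Delta_1$. The disc $|w-\delta|<\delta/2$ lies in $\Sigma'$, and on it $f_2(\theta-w)$ is analytic and bounded by $M\delta\omega(\delta)$. Lemma \ref{lem:edgeworth} with $h=\delta/4$ shows that the remaining integral is $\cE_{r,n}[f_2]$, up to an error $M\Delta_1$.

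Since $\cE_{r,n}$ is linear, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We may take $\eta$ so small that
\begin{equation}\label{eq:arcs}
|\E G_1(\eta+it)|\le1\qquad\text{for }\sqrt3\eta\le|t|\le\pi .
\end{equation}
Indeed, the second line of \eqref{eq:lambda} holds in a fixed disc around $0$, which settles small $|t|$. For $|t|\le\pi$ bounded away from $0$, Assumption E gives $\sup|\E G_1(it)|<1$, and \eqref{eq:arcs} follows by continuity.

\smallskip\noindent\textsc{Step 1.}
Let $\delta\ge\delta_0$. By \eqref{eq:GK} with $r+1$ in place of $r$, the left-hand side of \eqref{eq:main} is at most $Mn^{-(r+2)/2}$, which suffices. From now on $\delta\le\delta_0$.

\smallskip\noindent\textsc{Step 2.}
Let $y\ge C_0\log n$. Since $Y(u)-y\in\Z$ for $|u|=n$, Fourier inversion gives
$$
e^{\beta k-n\varphi(\beta)}L_n(k)=e^{(\delta-\theta)y-n\lambda(\delta)}L_n(k)=\frac1{2\pi i}\int_{\eta-i\pi}^{\eta+i\pi}G_n(w)\Theta(w)\,dw .
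$$
By \eqref{eq:arcs}, Lemma \ref{lem:far} and \eqref{eq:line}, the part $|\Im w|\ge\sqrt3\eta$ is at most $M\Delta_2$. Proposition \ref{prop:contour} with $g=1$ handles the rest and gives \eqref{eq:main}.

\smallskip\noindent\textsc{Step 3.}
Let $y<C_0\log n$. We bound the two terms on the left of \eqref{eq:main} separately. Since $e^{-\theta y}L_n(k)\le G_n(0)$, the first is at most
$$
Mn^{C_0\delta}e^{-n\lambda(\delta)}\rho_n\le M\rho_ne^{-c\Lambda}.
$$
For the second, note that $x=(n\lambda'(\delta)-y)/(\sigma(\beta)\sqrt n)\ge c\sqrt\Lambda-C$. Hence $e^{-x^2/2}|Q_{m,j}(x;\beta)|\le Ce^{-c\Lambda}$. Write $W_\infty=f_1+f_2$ as above, with $g=1$. Cauchy's estimates give $|f_1^{(m)}(\beta)|\le M$ and $|f_2^{(m)}(\beta)|\le M\delta^{1-m}\omega(\delta)$. Therefore
$$
|\cE_{r,n}[W_\infty]|\le Me^{-c\Lambda}\Big(\frac1{\sqrt n}+\delta^2\omega(\delta)\sum_{j=0}^r\Lambda^{-(j+1)/2}\Big)\le M\big(\rho_ne^{-c\Lambda}+\Delta_1\big).
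$$
This proves \eqref{eq:main} in the last case. \qed

\subsection{Proof of Corollary \ref{cor:saddle}}
We first recall the standard argument that $W_\infty$ a.s.\ has no zero in $(\beta_-,\beta_+)$. By continuity, each point has a compact neighborhood $K$ such that the probability $q$ of a zero in $K$ is less than $1$. A zero of $W_\infty$ is a zero of the martingale limit of every child of the ancestor. So $q\le\E q^\nu$, where $\nu$ is the number of children. By Assumption B this forces $q=0$.

Together with Proposition \ref{prop:W} and $D>0$, this gives
\begin{equation}\label{eq:Wsize}
M^{-1}\delta\le W_\infty(\beta)\le M\delta,\qquad\beta\in[\beta_0,\theta).
\end{equation}
For $\beta=\beta(k/n)$ we have $x=0$, so the terms of odd index vanish. Moreover $y=n\lambda'(\delta)$ lies between two constant multiples of $n\delta$. Apply Theorem \ref{thm:main} with $2r+1$ in place of $r$, multiply by $\sigma(\beta)\sqrt{2\pi n}/W_\infty(\beta)$, and use \eqref{eq:Wsize}. \qed

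\subsection{Proof of Theorem \ref{thm:test}}\label{sec:prooftest}
Put $\kappa(t)=y_n^3/n$ for $n\le t<n+1$. The series $\sum y_n^{-3}$ converges if and only if $\int_1^\infty dt/(t\kappa(t))$ does.

\smallskip\noindent\textsc{Step 1: convergence.}
By dominated convergence there are $a_i\in(0,2^{-i}]$ with $\int_1^\infty\min\{1/\kappa(t),a_i\}\,dt/t\le2^{-i}$. The formula
$$
1/\ell(t)=\sum_{i\ge1}\min\{1/\kappa(t),a_i\},\qquad t\ge1,
$$
defines a gauge with $\ell=o(\kappa)$. Normalize it as in Section \ref{sec:notation}, so that also $\ell(t)\le t^{1/4}$ for $t\ge1$. For $y\ge y_n$ the error in Corollary \ref{cor:saddle} with $r=0$ is then at most
\begin{equation}\label{eq:err}
M\Big(\sqrt{n/y^3}+n\ell(n)/y^3\Big)\le M\Big(\kappa(n)^{-1/2}+\ell(n)/\kappa(n)\Big)\to0 .
\end{equation}
With \eqref{eq:mean} this proves the first claim of (a). If $y=o(n)$, then $\delta\sim y/(\sigma_+^2n)$, and Proposition \ref{prop:W} yields \eqref{eq:edge}.

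\smallskip\noindent\textsc{Step 2: a lower bound at distance $\sqrt t$.}
Put $Z_n(y)=e^{-\theta y}L_n(\Gamma n-y)$ for $y\in\Gamma n+\Z$. Apply \eqref{eq:edge} with the sequence $\sqrt n/2$, and note that $-nI(k/n)=\theta y+O(y^2/n)$. Since $D>0$, for each $\eps>0$ there is a $c_\eps>0$ such that for all large integers $t$,
\begin{equation}\label{eq:lower}
\P\Big[Z_t(y)\ge c_\eps/t\ \text{ for all }y\in(\Gamma t+\Z)\cap\big[\tfrac12\sqrt t,2\sqrt t\,\big]\Big]\ge1-\eps .
\end{equation}

\smallskip\noindent\textsc{Step 3: advanced particles.}
Now let the series diverge, and put $A(t)=1+\int_1^tds/(s\kappa(2s))$. Then $A(t)\uparrow\infty$, and $\int^\infty dt/(tA(t)\kappa(2t))=\int^\infty dA/A=\infty$. Call a generation $j$ \emph{exceptional} if $\kappa(2j)\le j^{1/4}$ and it contains a particle $u$ with
$$
1\ge e^{-\theta Y(u)}\ge A(j)\kappa(2j)/\sqrt j .
$$
By the divergence part of (K2), the last inequality is satisfied in infinitely many generations. By the convergence part, $G_j(0)\le j^{-1/4}$ eventually, and then the other two conditions follow from it. So there are a.s.\ infinitely many exceptional generations.

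\smallskip\noindent\textsc{Step 4: their descendants.}
Let $j$ be large and exceptional, with $u$ as above. Then $y_{2j}^2\le j$. Let $t\le j$ be the least positive integer with $t\ge y_{j+t}^2$, and put $n=j+t$. Since $(y_n)$ is nondecreasing, $t-1<y_n^2\le t$, and $\sqrt t\ge cj^{1/3}$. Put $y=\Gamma n-k_n\in[y_n,y_n+1)$. As $0\le Y(u)\le C\log j$, we have $y-Y(u)\in[\frac12\sqrt t,2\sqrt t\,]$.

Apply \eqref{eq:lower} to the descendants of $u$. Given $\cF_j$, with probability at least $1-\eps$,
\begin{equation}\label{eq:big}
Z_n(y)\ge e^{-\theta Y(u)}\frac{c_\eps}t\ge\frac{c_\eps A(j)\kappa(n)}{t\sqrt n}\ge c_\eps'A(j)\,\frac{y_n}{n^{3/2}} .
\end{equation}
The first exceptional generation after time $j_0$ is a finite stopping time. Hence, for every large $j_0$, the probability that \eqref{eq:big} holds for some $j\ge j_0$ is at least $1-\eps$. Letting $j_0\to\infty$ and then $\eps\to0$, we obtain
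$$
\limsup_{n\to\infty}\frac{n^{3/2}}{y_n}\,Z_n(\Gamma n-k_n)=\infty\quad\text{a.s.}
$$
On the other hand, $e^{-\theta y}\E L_n(k_n)=\P[S_n=y]\le C/\sqrt n$ by the local limit theorem. By \eqref{eq:Wsize}, $W_\infty(\beta(k_n/n))\le My_n/n$ for large $n$. This proves (b). \qed

\subsection{Proof of Theorem \ref{thm:bbm}}
At integer times the process is a real-valued BRW satisfying \eqref{eq:eta} with $p=2$. Here $\theta=\sqrt2$, $\lambda(w)=w^2/2$ and $w^*=-w$, and the walk in (K3) is a standard Brownian motion $(S_t)$. Thus Sections \ref{sec:notation}--\ref{sec:contour} apply. Assume first that the integral converges, and choose $\ell$ as in Step 1 of Section \ref{sec:prooftest}.

\smallskip\noindent\textsc{Step 1: conditional means.}
For $s\in[1,2]$ let $\bar\cN_{n,s}(y)=\E[\cN_{n+s}(y)\mid\cF_n]$. A particle $u$ alive at time $n$ contributes $\E[e^{\theta S_s};\,a+S_s\le y]$, evaluated at $a=Y(u)$. We have $\int_{-\infty}^0e^{(\theta-w)v}\,dv=1/(\theta-w)$ for $\Re w<\theta$. Laplace inversion therefore gives
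$$
e^{-\theta y}\bar\cN_{n,s}(y)=\frac1{2\pi i}\int_{\eta-i\infty}^{\eta+i\infty}g_s(w)G_n(w)e^{-wy}\,dw,\qquad g_s(w)=\frac{e^{sw^2/2}}{\theta-w}.
$$
The functions $g_s$ are uniformly bounded on $\{|w|<4\eta\}$, and $|g_s(\eta+it)|\le Ce^{-t^2/2}$. Also $|\E G_1(\eta+it)|\le1$ for $|t|\ge\eta$.

Take $\delta=y/n$, so that $x=0$. Treat $|\Im w|\ge\sqrt3\eta$ by Lemma \ref{lem:far} and \eqref{eq:line}, and the rest by Proposition \ref{prop:contour} with $r=1$. For $C_0\log n\le y\le\delta_0n$ this gives
$$
\left|e^{y^2/(2n)-\theta y}\,\bar\cN_{n,s}(y)-\frac{g_s(\delta)W_\infty(\theta-\delta)}{\sqrt{2\pi n}}\right|\le M(\Delta_1+\Delta_2).
$$
As in \eqref{eq:err}, $\Delta_1+\Delta_2=o(\delta/\sqrt n)$ uniformly in $y_n/2\le y\le\delta_0n$. Moreover $g_s(\delta)W_\infty(\theta-\delta)\sim\sqrt2D\delta$ as $\delta\to0$, by Proposition \ref{prop:R}(iii). So for any $\eps_n'\to0$, almost surely,
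\begin{equation}\label{eq:condmean}
\bar\cN_{n,s}(y)\sim D\,\Phi_n(y)\quad\text{uniformly in }s\in[1,2],\ y_n/2\le y\le\eps_n'n .
\end{equation}

\smallskip\noindent\textsc{Step 2: concentration on a grid.}
Given $\cF_n$, $\cN_{n+s}(y)$ is a sum of independent counts $\cN^u$, one for each particle alive at time $n$. Let $\nu_u$ be the number of descendants of $u$ at time $n+s$. The law of the position of any one descendant does not depend on the branching times. Hence, with expectations conditional on $\cF_n$,
$$
\E(\cN^u)^2\le\E[\nu_u\cN^u]=\frac{\E\nu_u^2}{\E\nu_u}\,\E\cN^u\le C\,\E\cN^u .
$$
By Chebyshev's inequality,
$$
\P\big[|\cN_{n+s}(y)-\bar\cN_{n,s}(y)|>\bar\cN_{n,s}(y)/n,\ \bar\cN_{n,s}(y)\ge n^{10}\big]\le Cn^{-8}.
$$
The grid $s\in n^{-4}\Z\cap[1,2]$, $y\in n^{-1}\Z\cap[0,n]$ has $O(n^6)$ points. In the range of \eqref{eq:condmean}, $\Phi_n(y)$ grows faster than any power of $n$. By the Borel--Cantelli lemma, \eqref{eq:condmean} holds on the grid with $\cN_{n+s}(y)$ in place of $\bar\cN_{n,s}(y)$.

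\smallskip\noindent\textsc{Step 3: interpolation.}
Consider the particles alive at time $n+2$ whose ancestral distance from the edge oscillates by more than $1/n$ during some grid interval of $[n+1,n+2]$. Their expected number is at most $Cn^4e^{n-cn^2}$, which is summable. So a.s.\ there are none for large $n$. Lines of descent never end. Thus, for $t$ in a grid interval $[t',t'']$,
$$
\cN_{t'}(y-1/n)\le\cN_t(y)\le\cN_{t''}(y+1/n).
$$
For $y_n\le y=o(n)$, changing $t$ by $O(1)$ and $y$ by $O(1/n)$ multiplies $\Phi_t(y)$ by $1+o(1)$. This proves (a).

\smallskip\noindent\textsc{Step 4: divergence.}
Put $Z_n(y)=e^{-\theta y}\cN_n(y)$ for $y\in\R$. Part (a), applied to the function $\sqrt t/2$, gives \eqref{eq:lower} for all real $y\in[\frac12\sqrt t,2\sqrt t\,]$. Steps 3 and 4 of Section \ref{sec:prooftest} now apply without change at $y=y_n$. They show that $\limsup_nn^{3/2}Z_n(y_n)/y_n=\infty$ a.s. Since $\Phi_n(y)\le yn^{-3/2}e^{\theta y}$, this proves (b). \qed

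\end{document}
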